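\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\Tor}{\mathfrak{Tor}}
\newcommand{\Fl}{\mathfrak{Fl}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Nilpotent perverse sheaves without Springer theory]{Nilpotent perverse sheaves on the stack of coherent sheaves on an elliptic curve, without Springer theory}
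\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hennecart showed that the simple perverse sheaves with nilpotent singular support on the stack of coherent sheaves on an elliptic curve are the constituents of inductions of rank one local systems. We give a simpler proof, which uses neither Springer theory, nor the Fourier--Sato transform, nor the classification of the components of the global nilpotent cone. The essential case, that of torsion sheaves of length $n$, is settled by a round trip through sheaves of rank one. The round trip lowers the length of the torsion, and it returns the original perverse sheaf as a direct summand because $\PP^{n-1}$ has nonzero Euler characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a constructible complex on the stack of coherent sheaves on a curve \emph{nilpotent} if its singular support lies in Laumon's global nilpotent cone \cite{Lau88}. The basic examples are the Eisenstein sheaves, obtained from local systems by induction \cite{Lau90}. For an elliptic curve, Schiffmann classified the constituents of inductions of constant sheaves \cite{Sch12}. Hennecart then proved that, once all rank one local systems are allowed, induction produces every simple nilpotent perverse sheaf. This is the title theorem of \cite{Hen21}, and our purpose is to give it a simpler proof. The two other main results of \cite{Hen21}, on the components of the nilpotent cone and on characteristic cycles, are neither used nor reproved here.

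The proof in \cite{Hen21} locates the support of a nilpotent sheaf through the classification of those components. It extends local systems from the semistable locus by studying Harder--Narasimhan strata of codimension one and their $\mathrm{SL}_2(\Z)$-symmetry. For torsion sheaves, it describes local systems by means of surface braid groups, passes to the affine line, and appeals to Springer theory and the Fourier--Sato transform on $\mathfrak{gl}_n$ (see \cite{Mir04}, and \cite{BZN15} for elliptic Springer theory). None of these steps is needed below. We keep only general tools that \cite{Hen21} also uses: Atiyah's description of semistable sheaves, the standard properties of singular supports, and the decomposition theorem.

\subsection{The main result}

Let $X$ be a complex elliptic curve with origin $o$. The class of a nonzero coherent sheaf is its pair (rank, degree), which lies in
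\[
\Z^+=\{(r,d)\in\Z^2\mid r>0,\text{ or }r=0\text{ and }d>0\}.
\]
Let $\Coh_\alpha$ be the stack of coherent sheaves of class $\alpha$. A character $z:\pi_1(X)\to\C^*$ defines a rank one local system on the Picard scheme $\Pic(X)=X\times\Z$. Let $\sL_z^\alpha$ be its pullback under
\[
\det:\Coh_\alpha\longrightarrow\Pic(X).
\]
For coprime $\alpha$, these are, up to shift, the sheaves $\mathcal{IC}(\sL_z)$ of \cite{Hen21} (Section~\ref{sec:ss}). We write $*$ for induction (Section~\ref{sec:ind}). A \emph{constituent} of a complex is a simple perverse sheaf some shift of which is a direct summand of it.

\begin{theorem}[{\cite[Theorems 1.3 and 6.10]{Hen21}}]\label{main}
Let $\alpha\in\Z^+$ and let $D\subset\Z$ be any subset which is not bounded below. For a simple perverse sheaf $\sF$ on $\Coh_\alpha$, the following are equivalent.
\begin{enumerate}
\item $\sF$ is nilpotent.
\item $\sF$ is a constituent of some $\sL_{z_1}^{\beta_1}*\dots*\sL_{z_t}^{\beta_t}$ with all $\beta_i$ coprime.
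\item $\sF$ is a constituent of some $\sL_{z_1}^{\beta_1}*\dots*\sL_{z_t}^{\beta_t}$ with all $\beta_i\in\{(0,1)\}\cup(\{1\}\times D)$.
\end{enumerate}
\end{theorem}

An arbitrary perverse sheaf is nilpotent if and only if its composition factors are, so the theorem covers that case too.

\subsection{Strategy of proof}

As in \cite{Hen21}, the Harder--Narasimhan filtration reduces the problem to torsion sheaves. The new idea is to apply this same reduction to the torsion case itself.

Let $\sF$ be simple and nilpotent on the stack of torsion sheaves of length $n$. We transform it into a complex $\Psi\sF$ on $\Coh_{(1,n)}$, which is nilpotent wherever the torsion has length less than $n$. A rank one sheaf is the sum of a torsion sheaf and a line bundle, and a line bundle has no nonzero nilpotent endomorphism. Over that locus, the constituents of $\Psi\sF$ are therefore induced from a local system and a nilpotent perverse sheaf on torsion sheaves of smaller length. A second functor $\Phi$ brings us back to torsion sheaves and preserves this shape. Finally, an Euler class computation shows that $\sF$ is a constituent of $\Phi\Psi\sF$. The result follows by induction on $n$.

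Several ideas are borrowed. Recovering a sheaf as a summand of a transform of a transform is the method of Mirkovi\'c--Vilonen and Ginzburg for character sheaves \cite{MV88,Gin89}. Lemma~\ref{lem:psi} is a relative of the theorem of Nadler and Yun that Hecke functors preserve nilpotence \cite{NY19}. The number $(-1)^{n-1}n$ in Lemma~\ref{lem:euler} is the familiar self-intersection of the zero section of $T^*\PP^{n-1}$. Lemma~\ref{lem:ss} is Laumon's cotangent computation. The determinant is used in rank one in \cite[Proposition 6.1]{Hen21}, and Lemma~\ref{lem:gen} is a variant of \cite[Lemma 6.8]{Hen21}. The recent preprint \cite{Yua26}, which we do not use, studies untwisted Eisenstein sheaves and their characteristic cycles in any genus.

\subsection{Contents of the paper}

Section~\ref{sec:coh} collects classical facts. Section~\ref{sec:ind} contains the easy implications of the theorem, and Section~\ref{sec:hn} the reduction to semistable loci. The new argument is in Section~\ref{sec:tor}. Section~\ref{sec:proof} concludes.

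\subsection{Notations and conventions}

Complexes are constructible, have coefficients in $\C$, and are bounded on open substacks of finite type. Functors are derived. A complex is \emph{semisimple} if it is a locally finite direct sum of shifts of simple perverse sheaves. We write $\sK\prec\sK'$ if a shift of $\sK$ is a direct summand of $\sK'$. This relation is transitive and is preserved by all our functors.

Let $f$ be a morphism of smooth stacks, and let $df^*$ denote the pullback of covectors. We use the following properties of the singular support \cite[Chapters V, VIII and IX]{KS90}.
\begin{enumerate}
\item[(S1)] If $f$ is smooth, then $SS(f^*\sK)=df^*SS(\sK)$. Also $SS(\sK\boxtimes\sK')=SS(\sK)\times SS(\sK')$.
\item[(S2)] If $f$ is proper and representable and $\theta\in SS(f_*\sK)$, then $df^*\theta\in SS(\sK)$ at some point of the fibre. The converse holds if $f$ is a closed immersion.
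\item[(S3)] $SS(\sK)$ is a union of conormal varieties and projects onto $\supp\sK$. It lies in the zero section if and only if the cohomology sheaves of $\sK$ are local systems.
\end{enumerate}
We also use two facts about perverse sheaves.
\begin{enumerate}
\item[(P1)] If $f$ is smooth with connected nonempty fibres, then $f^*[\dim f]$ is fully faithful on perverse sheaves and preserves simple objects \cite[4.2.5--4.2.6]{BBD82}.
\item[(P2)] If $f$ is proper and representable, then $f_*$ preserves semisimple complexes \cite{Moc07,dC16}.
\end{enumerate}
The stacks to which we apply (P2) are increasing unions of quotients of quasi-projective varieties by general linear groups. As in \cite{Sch12,Hen21}, it is used in its equivariant form \cite{BL94}.

\section{The stack of coherent sheaves and its nilpotent cone}\label{sec:coh}

\subsection{Semistable sheaves}\label{sec:ss}

The stack $\Coh_\alpha$ is smooth and irreducible. Let $\Coh_\alpha^{ss}$ be its open semistable locus, and put $\Tor_n=\Coh_{(0,n)}=\Coh_{(0,n)}^{ss}$. Write $\mu$ for the slope. The following facts go back to Atiyah \cite{Ati57}; see also \cite[Chapter 14]{Pol03} and \cite[\S1.1]{Sch12}.
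\begin{enumerate}
\item[(A1)] If $E$ and $E'$ are semistable and $\mu(E)>\mu(E')$, then $\Hom(E,E')=\Ext^1(E',E)=0$.
\item[(A2)] If $\beta=(r,d)$ is coprime, then $\det:\Coh^{ss}_\beta\to\Pic^d(X)$ is a $\mathbf{G}_m$-gerbe.
\item[(A3)] If $\beta$ is coprime, there is an exact equivalence $\epsilon$ from torsion sheaves to semistable sheaves of slope $\mu(\beta)$. It is defined in families and gives isomorphisms $\Tor_n\simeq\Coh^{ss}_{n\beta}$.
\end{enumerate}
Since $\pi_1(X)$ is abelian, (A2) shows that for coprime $\beta$ the irreducible local systems on $\Coh^{ss}_\beta$ are the restrictions of the $\sL_z^\beta$. By smoothness, the intersection complex of such a restriction is $\sL_z^\beta$ up to shift.

\subsection{Filtrations}

For $\bm\alpha=(\alpha_1,\dots,\alpha_s)$ with sum $\alpha$, let $\Fl_{\bm\alpha}$ be the stack of filtrations $0=E_0\subset\dots\subset E_s=E$ in which $E_i/E_{i-1}$ has class $\alpha_i$. In the diagram
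\[
\prod_{i}\Coh_{\alpha_i}\xleftarrow{\ q\ }\Fl_{\bm\alpha}\xrightarrow{\ p\ }\Coh_\alpha ,
\]
the map $q$ takes the subquotients and is smooth with connected nonempty fibres. The map $p$ forgets the filtration and is proper and representable \cite{Lau90,Sch12}.

\subsection{The nilpotent cone}\label{sec:cone}

Trivialize the canonical bundle of $X$. The trace pairing identifies the cotangent space $\Ext^1(E,E)^*$ of $\Coh_\alpha$ at $E$ with $\End(E)$. The \emph{nilpotent cone} consists of the covectors which are nilpotent endomorphisms. If $\theta\in\End(E)$ preserves a filtration and induces $\theta_i$ on its subquotients, additivity of the trace gives
\begin{equation}\label{eq:trace}
dp^*\theta=dq^*(\theta_1,\dots,\theta_s).
\end{equation}
We record three standard facts with their reasons.
\begin{enumerate}
\item[(N1)] \emph{The map $\det$ is smooth, and the conormal space to its fibre at $E$ consists of the scalars in $\End(E)$.} Indeed, its differential is the trace $\Ext^1(E,E)\to H^1(\OO_X)$ \cite[\S4.5]{HL10}.
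\item[(N2)] \emph{The nilpotent cone of $\Coh^{ss}_\alpha$ is isotropic} \cite{Lau88,Gin01}. Indeed, a nilpotent $\theta$ satisfies $dp^*\theta=0$ at the filtration by the $\ker\theta^i$, by \eqref{eq:trace}. Only finitely many types $\bm\alpha$ occur, and for each of them such covectors form an isotropic set \cite[\S8.3]{KS90}.
\item[(N3)] \emph{The isomorphisms of} (A3) \emph{preserve nilpotent cones.} Indeed, $\epsilon$ identifies the algebras $\End$ and their bimodules $\Ext^1$. It therefore acts on cotangent spaces by a bimodule automorphism of $\End$, that is, by a central unit.
\end{enumerate}

\section{Twisted spherical Eisenstein sheaves}\label{sec:ind}

For complexes $\sK_i$ on $\Coh_{\alpha_i}$, their induction is
\[
\sK_1*\dots*\sK_s=p_*q^*(\sK_1\boxtimes\dots\boxtimes\sK_s).
\]
This differs from the definition in \cite{Hen21} only by a shift and by the order of the factors. Induction is associative by base change, and it preserves semisimple complexes by (P1) and (P2).

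\begin{lemma}\label{lem:ss}
Let $\theta\in\End(E)$ belong to $SS(\sK_1*\sK_2)$. Then $\theta$ preserves a subsheaf $A\subset E$ of class $\alpha_1$ such that $\theta_A\in SS(\sK_1)$ and $\theta_{E/A}\in SS(\sK_2)$. In particular, an induction of nilpotent complexes is nilpotent.
\end{lemma}

\begin{proof}
By (S1) and (S2), at some point $A\subset E$ we have $dp^*\theta=dq^*(\theta_1,\theta_2)$ with $\theta_i\in SS(\sK_i)$. Deformations of the extension class in $\Ext^1(E/A,A)$ are killed by $dq$, so they pair to zero with $\theta$. By Serre duality, the map $A\to E/A$ induced by $\theta$ vanishes. Now \eqref{eq:trace} and the injectivity of $dq^*$ give $(\theta_1,\theta_2)=(\theta_A,\theta_{E/A})$.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $D\subset\Z$ be unbounded below. For all $\alpha$ and $z$, there are classes $\gamma_i\in\{(0,1)\}\cup(\{1\}\times D)$ such that $\sL_z^\alpha\prec\sL_z^{\gamma_1}*\dots*\sL_z^{\gamma_t}$.
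\end{lemma}

\begin{proof}
We first choose the $\gamma_i$ so that $p:\Fl_{\bm\gamma}\to\Coh_\alpha$ is dominant. For $\alpha=(0,n)$, take $n$ copies of $(0,1)$. For $\alpha=(r,d)$ with $r>0$, choose $m\in D$ with $m<d/r-1$. If $E$ is semistable of class $\alpha$, then $H^1(E(-mo-x))=0$ for all $x\in X$ by (A1), so $E(-mo)$ is globally generated. Hence $E$ contains $\OO_X(mo)^{\oplus r}$ with torsion quotient. Take $r$ copies of $(1,m)$ followed by $d-rm$ copies of $(0,1)$.

Over a dense open substack, the cohomology sheaves of $p_*\C$ are local systems, and the one in degree $0$ contains $\C$. Since $p_*\C$ is semisimple, $\C\prec p_*\C$. The determinant is multiplicative in exact sequences, so $q^*(\boxtimes_i\sL_z^{\gamma_i})=p^*\sL_z^\alpha$. The induction therefore equals $\sL_z^\alpha\otimes p_*\C$, which proves the lemma.
\end{proof}

\section{Reduction to the semistable loci}\label{sec:hn}

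Let $\bm\alpha=(\alpha_1,\dots,\alpha_s)$ be a Harder--Narasimhan type, so that $\mu(\alpha_1)>\dots>\mu(\alpha_s)$. Put $B=\prod_i\Coh^{ss}_{\alpha_i}$. A covector on $B$ is called nilpotent if all its components are.

\begin{lemma}\label{lem:prod}
A simple nilpotent perverse sheaf $\sG$ on $B$ is an external product of simple nilpotent perverse sheaves $\sG_i$ on the factors.
\end{lemma}

\begin{proof}
Present each factor as the quotient of a smooth variety by a general linear group, and count dimensions there. By (S3) and (N2), every irreducible component of $SS(\sG)$ is a component of the product of the nilpotent cones. Its projection to $B$ is therefore a product of irreducible closed substacks. In particular $\supp\sG=\prod Y_i$. Every component other than the conormal variety of the support projects to some $\prod Y_i'$, with $Y_i'\subsetneq Y_i$ for at least one $i$.

Remove from each $Y_i$ these finitely many proper closed substacks and the singular locus, and call the result $Y_i^\circ$. By (S2) and (S3), $\sG$ restricts to a shifted local system on $\prod Y_i^\circ$. This local system is irreducible, hence an external product. Taking intersection complexes gives $\sG=\boxtimes_i\sG_i$, and the $\sG_i$ are nilpotent by (S1).
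\end{proof}

The \emph{supporting stratum} of a simple perverse sheaf is the Harder--Narasimhan stratum containing the generic point of its support.

\begin{proposition}\label{prop:hn}
Let $\sF$ be a simple perverse sheaf on $\Coh_\alpha$ whose supporting stratum has type $\bm\alpha$. Assume that $SS(\sF)$ is nilpotent over this stratum. Then there are simple nilpotent perverse sheaves $\sG_i$ on $\Coh^{ss}_{\alpha_i}$ with the following property: if $\sK_i$ are semisimple complexes on $\Coh_{\alpha_i}$ with $\sG_i\prec\sK_i|_{\Coh^{ss}_{\alpha_i}}$, then $\sF\prec\sK_1*\dots*\sK_s$.
\end{proposition}

\begin{proof}
The map $p$ identifies $S=q^{-1}(B)$ with the stratum. A sheaf in the stratum has only one filtration of type $\bm\alpha$. Indeed, for $\mu(\alpha_i)>\tau>\mu(\alpha_{i+1})$, the $i$-th step of its Harder--Narasimhan filtration is the unique subsheaf maximizing $\deg-\tau\rk$. Hence the open substack $V=\Coh_\alpha\setminus p(\Fl_{\bm\alpha}\setminus S)$ satisfies $p^{-1}(V)=S$, and $p:S\to V$ is a closed immersion. Thus $\sF|_V=p_*\sF_S$ for a simple perverse sheaf $\sF_S$ on $S$.

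Direct sum defines a section $\sigma:B\to S$ of $q$. By (A1), the splittings of a Harder--Narasimhan filtration form an affine space, and $\sigma$ is smooth and surjective with these spaces as fibres. By (P1), $\sG=\sigma^*\sF_S[\dim\sigma]$ is simple. The perverse sheaves $\sF_S$ and $q^*\sG[-\dim\sigma]$ have the same pullback under $\sigma$, so they are isomorphic, again by (P1).

Let $(\theta_i)\in SS(\sG)$. By \eqref{eq:trace} and (S1), $dp^*(\bigoplus\theta_i)\in SS(\sF_S)$. By (S2), $\bigoplus\theta_i\in SS(\sF)$, so every $\theta_i$ is nilpotent. Lemma~\ref{lem:prod} now gives $\sG=\boxtimes_i\sG_i$. For $\sK_i$ as in the statement,
\[
\sF|_V\prec p_*q^*\big((\boxtimes_i\sK_i)|_B\big)=(\sK_1*\dots*\sK_s)|_V .
\]
The induction is semisimple, and a simple perverse sheaf is determined by any nonzero restriction to an open substack. Hence $\sF\prec\sK_1*\dots*\sK_s$.
\end{proof}

\section{Nilpotent perverse sheaves on the stack of torsion sheaves}\label{sec:tor}

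\begin{proposition}\label{prop:tor}
Every simple nilpotent perverse sheaf on $\Tor_n$ is a constituent of some $\sL_{z_1}^{(0,1)}*\dots*\sL_{z_n}^{(0,1)}$.
\end{proposition}

\subsection{Two functors}

Fix $n\geq1$. Let $Z\subset\Coh_{(1,0)}$ be the fibre of $\det$ over $\OO_X$. By (N1), it is a smooth closed substack and $SS(\C_Z)$ consists of scalars. For a complex $\sF$ on $\Tor_n$, define a complex on $\Coh_{(1,n)}$ by
\[
\Psi\sF=\C_Z*\sF .
\]

The spaces $\Ext^1(T,\OO_X)$ form a vector bundle of rank $n$ on $\Tor_n$. Let $\pi:P\to\Tor_n$ be its projective bundle of lines. It classifies the nonsplit sequences
\begin{equation}\label{eq:ext}
0\longrightarrow L\longrightarrow E\longrightarrow T\longrightarrow0,\qquad L\simeq\OO_X .
\end{equation}
In the universal sequence, $L=\OO_X\boxtimes\OO_P(1)$. Let $e:P\to\Coh_{(1,n)}$ send \eqref{eq:ext} to $E$. For a complex $\sH$ on $\Coh_{(1,n)}$, define a complex on $\Tor_n$ by
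\[
\Phi\sH=\pi_*e^*\sH .
\]

Let $U\subset\Coh_{(1,n)}$ be the open substack of sheaves whose torsion has length less than $n$. It is a finite union of Harder--Narasimhan strata. In \eqref{eq:ext}, the torsion of $E$ embeds in $T$, and it does not map onto $T$ because the sequence is nonsplit. So $e(P)\subset U$, and $\Phi\sH$ depends only on $\sH|_U$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:psi}
If $\sF$ is nilpotent, then $\Psi\sF$ is nilpotent over $U$.
\end{lemma}

\begin{proof}
Let $\theta\in\End(E)$ belong to $SS(\Psi\sF)$. By Lemma~\ref{lem:ss}, $\theta$ acts by a scalar $c$ on a subsheaf $A$ of colength $n$, and it is nilpotent on $E/A$. If $c\neq0$, then $c^{-n}\theta^n$ is a retraction of $E$ onto $A$. Then $E\simeq A\oplus E/A$ does not belong to $U$. So over $U$ we have $c=0$, and $\theta$ is nilpotent.
\end{proof}

In the next statement, $\Tor_0$ is a point, whose constant sheaf is the unit for $*$.

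\begin{lemma}\label{lem:phi}
For $0\leq k<n$ and any complex $\sG$ on $\Tor_k$,
\[
\Phi\big(\sG*\sL_z^{(1,n-k)}\big)\simeq\bigoplus_{j=0}^{n-k-1}\big(\sG*\sL_z^{(0,n-k)}\big)[-2j].
\]
\end{lemma}

\begin{proof}
Let $R$ be the stack of sequences \eqref{eq:ext} together with a torsion subsheaf $T_0\subset E$ of length $k$. By base change, the left side is the direct image under $R\to\Tor_n$ of the pullback of $\sG\boxtimes\sL_z^{(1,n-k)}$ along $(T_0,E/T_0)$.

Since $T_0\cap L=0$, the sheaf $T_0$ embeds in $T$, and \eqref{eq:ext} is the pullback of the extension
\[
0\longrightarrow L\longrightarrow E/T_0\longrightarrow T/T_0\longrightarrow0 .
\]
Conversely, for any $T_0\subset T$, a nonsplit extension of $T/T_0$ by $L$ pulls back to a nonsplit extension of $T$ containing $T_0$, because $\Hom(T_0,L)=0$. These constructions are mutually inverse in families. Thus $R$ is the $\PP^{n-k-1}$-bundle of lines in $\Ext^1(T/T_0,\OO_X)$ over $\Fl_{((0,k),(0,n-k))}$.

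Moreover, $\det(E/T_0)=\det(T/T_0)$ in $\Pic(X)$. So our complex on $R$ is the pullback of $q^*(\sG\boxtimes\sL_z^{(0,n-k)})$, and the projective bundle formula gives the result.
\end{proof}

\begin{lemma}\label{lem:euler}
For every complex $\sF$ on $\Tor_n$, we have $\sF\prec\Phi\Psi\sF$.
\end{lemma}

\begin{proof}
Let $W\to P$ classify the subsheaves $A\subset E$ of colength $n$ with $\det A\simeq\OO_X$. Let $a,b:W\to\Tor_n$ be given by $E/L$ and $E/A$ respectively. By base change,
\[
\Phi\Psi\sF=a_*b^*\sF .
\]
Taking $A=L$ defines a section $\iota:P\to W$. It is a closed immersion, and $a\iota=b\iota=\pi$.

We compute its normal bundle $N$. Since $\Ext^1(L,T)=0$, the relative Quot scheme of length $n$ quotients of $E$ is smooth over $P$ along $\iota$, with relative tangent space $\Hom(L,T)$ \cite[\S2.2]{HL10}. The differential of $A\mapsto\det A$ on this space is, up to sign, the connecting map
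\[
\Hom(L,T)\longrightarrow\Ext^1(L,L)=H^1(\OO_X).
\]
This is the Serre pairing with the nonzero class of \eqref{eq:ext}, so it is surjective. Hence $W$ is smooth along $\iota$, and $N$ is the kernel of the connecting map. On a fibre $\PP^{n-1}$ of $\pi$, we obtain an exact sequence
\[
0\longrightarrow N\longrightarrow\OO(-1)^{\oplus n}\longrightarrow\OO\longrightarrow0 .
\]
If $h$ is the hyperplane class, then $c(N)=(1-h)^n$ on the fibre. So $c_{n-1}(N)$ has degree $(-1)^{n-1}n$.

The composite $\iota_*\C[2-2n]\to\C_W\to\iota_*\C$ of the Gysin and restriction maps is the Euler class $c_{n-1}(N)$. Tensor it with $b^*\sF$ and apply $a_*$. This gives the two middle arrows of
\[
\sF[2-2n]\longrightarrow\pi_*\pi^*\sF[2-2n]\longrightarrow\Phi\Psi\sF\longrightarrow\pi_*\pi^*\sF\longrightarrow\sF[2-2n].
\]
The first arrow is the adjunction unit, and the last is integration along the fibres of $\pi$. The composite is multiplication by $(-1)^{n-1}n\neq0$.
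\end{proof}

\subsection{Proof of Proposition \ref{prop:tor}}

We argue by induction on $n$, the case $n=0$ being trivial. Let $\sF$ be simple and nilpotent on $\Tor_n$, with $n\geq1$. The complex $\Psi\sF$ is semisimple, and only finitely many of its simple summands are nonzero on $U$. By Lemma~\ref{lem:euler} and because $\End(\sF)=\C$, one of them, say $\sH$, satisfies $\sF\prec\Phi\sH$.

The supporting stratum of $\sH$ lies in $U$. Its type is therefore $((0,k),(1,n-k))$ with $0\leq k<n$, the first entry being omitted if $k=0$. By Lemma~\ref{lem:psi}, Proposition~\ref{prop:hn} applies to $\sH$. It provides a simple nilpotent perverse sheaf $\sG$ on $\Tor_k$, and another one on the stack $\Coh^{ss}_{(1,n-k)}$ of line bundles.

A nilpotent endomorphism of a line bundle is zero. By (S3), the second sheaf is thus a shifted irreducible local system, hence the restriction of some $\sL_z^{(1,n-k)}$ up to shift. Consequently $\sH\prec\sG*\sL_z^{(1,n-k)}$, and Lemma~\ref{lem:phi} gives
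\[
\sF\prec\sG*\sL_z^{(0,n-k)} .
\]
Apply the induction hypothesis to the first factor and Lemma~\ref{lem:gen} to the second. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from Lemma~\ref{lem:gen}. Local systems are nilpotent, so (2)$\Rightarrow$(1) follows from Lemma~\ref{lem:ss}.

Assume (1), and let $\sG_1,\dots,\sG_s$ be given by Proposition~\ref{prop:hn}. Fix $i$ and write $\alpha_i=n\beta$ with $\beta$ coprime. By (N3), $\epsilon^*\sG_i$ is a simple nilpotent perverse sheaf on $\Tor_n$. By Proposition~\ref{prop:tor}, it is a constituent of an induction of $n$ rank one local systems on $\Tor_1$.

In a semistable sheaf of class $n\beta$, every filtration of type $(\beta,\dots,\beta)$ has semistable subquotients. So $\epsilon$ identifies the induction diagram of type $((0,1),\dots,(0,1))$ with the part of the diagram of type $(\beta,\dots,\beta)$ lying over $\Coh^{ss}_{n\beta}$. By (A2), it carries rank one local systems on $\Tor_1$ to restrictions of sheaves $\sL_z^\beta$. Therefore
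\[
\sG_i\prec\sK_i|_{\Coh^{ss}_{\alpha_i}},\qquad\text{where }\sK_i=\sL_{z_1}^\beta*\dots*\sL_{z_n}^\beta
\]
for suitable characters $z_j$. Proposition~\ref{prop:hn} gives $\sF\prec\sK_1*\dots*\sK_s$, which is (2). \qed

\end{document}
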